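\documentclass[12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\lambda}\newcommand{\ph}{\varphi}
\newcommand{\Ml}{\mathcal M_{\log}}\newcommand{\Cr}{\mathcal C_\gamma}
\DeclareMathOperator{\cry}{cr}\DeclareMathOperator{\Var}{Var}

\title[High temperature LLN without moments]{The high temperature Law of Large Numbers for discrete $N$-particle systems without moment assumptions}
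\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the Law of Large Numbers for arbitrary random discrete $N$-particle systems in the regime $N\theta\to\gamma\in(0,\infty)$. The criterion involves two variables of the Jack generating function on the unit circle. It needs none of the tail, moment or growth assumptions of the theorem of Cuenca and Dołęga. Convergence holds for test functions of logarithmic growth, and this topology cannot be replaced by the weak one. We classify all limits and recover each of them from the zeros of an explicit entire function. We then prove that the quantized $\gamma$-convolution of any two limits is a probability measure, which was known in general only conditionally on a conjecture of Stanley.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

A log-gas of $N$ particles is at \emph{high temperature} when its coupling constant $\theta=\beta/2$ decreases with $N$ so that $N\theta\to\gamma\in(0,\infty)$. The limit laws then interpolate between classical and free probability \cite{BGCG,MP}. For discrete particles, Cuenca and Dołęga \cite[Theorem 3.6]{CD1} proved that the moments of the empirical measure obey a Law of Large Numbers (LLN) exactly when the Taylor coefficients of the \emph{Jack generating function} behave in a prescribed way.

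Their theorem is an analogue of the method of moments. It assumes that the generating function is analytic near the torus, it involves derivatives in any number of variables, and it gives weak convergence under a growth condition on the limiting cumulants. It does not say which measures are limits, nor whether adding cumulants produces probability measures. The sequel \cite{CD2} computes the limits for three families of models and names heavy tails as a goal for future work.

Here we prove the analogue of L\'evy's continuity theorem, which applies to every sequence of probability measures, and we use it to settle these questions.

\subsection{Main results}

Let $\mathbb S(N)=\{\la_1\ge\dots\ge\la_N\}\subset\Z^N$ be the set of signatures, and let $\PP_N$ be any probability measure on it. Throughout, $\theta=\theta_N>0$ and $N\theta\to\gamma\in(0,\infty)$. For a $\PP_N$-distributed $\la$, the empirical measure and the Jack generating function are
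\[
\mu_N=\frac1N\sum_{i=1}^N\delta_{\la_i-(i-1)\theta},\qquad
G_N(x_1,\dots,x_k)=\E\,\frac{P_\la(x_1,\dots,x_k,1^{N-k};\theta)}{P_\la(1^N;\theta)} .
\]
Here $P_\la$ is the Jack Laurent polynomial and the $x_i$ lie on the unit circle $\T$, where the expectation always converges absolutely.

Let $\Ml$ be the space of probability measures on $\R$ with $\int\log(1+|x|)\,d\mu<\infty$. Convergence in $\Ml$ means convergence of the integrals of all continuous functions that are $O(\log(2+|x|))$. It implies weak convergence.

\begin{theorem}[First part of Theorem \ref{main}]\label{intro1}
The measures $\mu_N$ converge in $\Ml$, in probability, to a nonrandom limit $\mu$ if and only if there is a function $\ph\colon\T\to\C$, continuous at $1$, such that
\[
G_N(x)\to\ph(x)\quad\text{and}\quad G_N(x,\bar x)\to|\ph(x)|^2\qquad\text{for every }x\in\T .
\]
\end{theorem}

To describe the limit, define for continuous $\ph$ the entire function
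\begin{equation}\label{T}
T_\gamma\ph(z)=\frac1{2\pi\Gamma(\gamma)}\int_{-\pi}^{\pi}\ph(-e^{it})\,\bigl(2\cos\tfrac t2\bigr)^{\gamma-1}e^{-it(z+\frac{\gamma+1}2)}\,dt .
\end{equation}
We say that an entire function has \emph{separated zeros} if its zeros are real, simple, and at mutual distance at least $1$.

\begin{theorem}[Second part of Theorem \ref{main}]
The functions $\ph$ that occur in Theorem \ref{intro1} are exactly the continuous functions with $\ph(1)=1$ for which $T_\gamma\ph$ has separated zeros. The limit $\mu$ is $\gamma^{-1}$ times Lebesgue measure on
\[
\R\setminus\bigcup_{r:\,T_\gamma\ph(r)=0}(r,r+1).
\]
\end{theorem}

We write $\Cr$ for the set of these limits, and $\ph_\mu$ for the function attached to $\mu\in\Cr$.

The logarithm is not an artifact of the proof. A system that satisfies the LLN in the weak topology and a system that does not can have generating functions that are uniformly close on all of $\T^N$ (Proposition \ref{sharp}).

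We also treat random limits (Theorem \ref{random}) and sharpen the moment theorem of \cite{CD1} for probability measures (Theorem \ref{moments}). Of all the mixed derivatives in that theorem, only $\partial_1^n\partial_2^n\ln G_N$ need to be checked. Signed measures, which \cite{CD1} allows, are not treated here.

\subsection{Applications}

The quantized $\gamma$-convolution of \cite{CD1} adds quantized $\gamma$-cumulants. There it is shown to give a probability measure when one factor comes from a Jack measure and satisfies a growth condition. For two general limits of bounded systems, this is deduced from Stanley's positivity conjecture for Jack Littlewood--Richardson coefficients \cite{St}. We prove it unconditionally and for all limits.

\begin{theorem}[Theorem \ref{conv} in the text]
For all $\mu,\mu'\in\Cr$ there is a unique $\mu\boxplus^{(\gamma)}\mu'\in\Cr$ whose function is $\ph_\mu\ph_{\mu'}$. If $\mu$ and $\mu'$ have all moments, then so does $\mu\boxplus^{(\gamma)}\mu'$, and the quantized $\gamma$-cumulants add.
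\end{theorem}

At fixed temperature, the quantized convolution of \cite{BG} is defined for all compactly supported measures whose density is bounded by the packing density. The analogous statement is false for every finite $\gamma$ (Proposition \ref{counter}). A second application is a necessary and sufficient condition for the LLN for nonintersecting random walks, including heavy-tailed ones (Corollary \ref{walks}).

\subsection{Previous related works}

Criteria in terms of moments are due to Bufetov--Gorin \cite{BG} and Huang \cite{Hu} at fixed temperature, and to Benaych-Georges--Cuenca--Gorin \cite{BGCG} for continuous particles at high temperature. Xu \cite{Xu} recently added a central limit theorem in the continuous case. For discrete particles at high temperature, the closest works are \cite{CD1,CD2}. The latter gives a formal functional equation between moments and cumulants. It also finds, for pure Jack measures, supports with unit gaps located at zeros of special functions.

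Mergny \cite{Me} recently proved that the \emph{continuous} high temperature convolution preserves probability measures with a logarithmic moment. From that paper we take the idea of using a convolution theorem from geometric function theory, followed by a closure argument, and the idea of detecting the logarithmic moment along a vertical line. The theorem on prestarlike functions used there is replaced here by a theorem of Suffridge \cite{Su}. Leake and Ryder \cite{LR} degenerated a related theorem of Lamprecht \cite{La} in a similar way to study finite difference convolutions of polynomials.

\subsection{Methodology}

We use no Cherednik operators. An exact formula for Jack polynomials in one variable, known in equivalent forms \cite{OO,Cu}, gives a correspondence between measures on $\Z$ that is the same for finite $N$ and in the limit. We show that it is a homeomorphism onto a closed set for the topology of $\Ml$. Further variables are added with the branching rule, since interlacing signatures have almost the same empirical measure.

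\section{Jack polynomials and crystals}

\subsection{Normalized Jack polynomials}

For $\la\in\mathbb S(N)$ and $k\le N$, put
\[
\Phi_\la(x_1,\dots,x_k)=P_\la(x_1,\dots,x_k,1^{N-k};\theta)/P_\la(1^N;\theta).
\]
This Laurent polynomial has nonnegative coefficients with sum $1$, and its exponents lie in $[\la_N,\la_1]$. Adding $1$ to all parts of $\la$ multiplies it by $x_1\cdots x_k$. The branching rule \cite[VI.7, VI.10]{Ma} reads
\begin{equation}\label{branch}
\Phi_\la(x_1,\dots,x_k)=\sum_{\nu\prec\la}\Lambda_\la(\nu)\,x_1^{|\la|-|\nu|}\,\Phi_\nu(x_2,\dots,x_k).
\end{equation}
The sum runs over $\nu\in\mathbb S(N-1)$ with $\la_i\ge\nu_i\ge\la_{i+1}$, and $\Lambda_\la$ is a probability measure that does not depend on $k$.

\subsection{Crystals}

The space $\Ml$ is the Wasserstein space of order one for the metric $\log(1+|x-y|)$, and we write $d$ for its distance. It is Polish, and a subset is relatively compact if and only if it integrates $\log(1+|x|)$ uniformly; see \cite[Ch.~6]{Vi}. Let $\Ml(\Z)$ be the closed subset of measures on $\Z$.

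For a probability measure $\rho$ on $\Z$ with distribution function $F$, put
\[
r_j=j-\gamma(1-F(j)),\qquad
\tau_j=\begin{cases}1-F(j),&j\ge0,\\ F(j),&j<0,\end{cases}\qquad
t_R(\rho)=\sum_{|j|\ge R}\frac{\tau_j}{|j|}.
\]
Thus $r_j-j$ is nondecreasing, with limits $-\gamma$ and $0$, and every such sequence comes from a unique $\rho$. Exchanging the order of summation gives, for integers $R\ge2$,
\[
\tfrac12\int_{|x|\ge R^2}\log|x|\,d\rho\le t_R(\rho)\le\int_{|x|\ge R}\log|x|\,d\rho .
\]
So $\rho\in\Ml(\Z)$ if and only if $t_1(\rho)<\infty$. A family is relatively compact if and only if $t_R\to0$ uniformly on it as $R\to\infty$.

The \emph{crystal} $\cry_\gamma\rho$ is the law of $Q(U)-\gamma(1-U)$, where $Q$ is the quantile function of $\rho$ and $U$ is uniform on $[0,1]$. It has density $\gamma^{-1}$ on
\begin{equation}\label{support}
\bigcup_j\,[r_{j-1}+1,r_j]=\R\setminus\bigcup_j\,(r_j,r_j+1).
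\end{equation}
We define $\Cr=\cry_\gamma(\Ml(\Z))$; Theorem \ref{main} will show that this agrees with the introduction. Put $\rho_\la=N^{-1}\sum_i\delta_{\la_i}$, and write $\rho_N$ for $\rho_\la$ when $\la$ is $\PP_N$-distributed.

\begin{lemma}\label{crystal}
The map $\cry_\gamma$ is a homeomorphism from $\Ml(\Z)$ onto a closed subset of $\Ml$, and $d(\mu_N,\cry_\gamma\rho_N)\le\theta+|N\theta-\gamma|$.
\end{lemma}

\begin{proof}
The quantile function of $\cry_\gamma\rho$ is $Q(u)-\gamma(1-u)$, so the map is injective and weakly continuous. It moves mass by at most $\gamma$, so it preserves uniform integrability of the logarithm in both directions. It is therefore continuous and proper. Finally, $\cry_{N\theta}\rho_N$ is obtained from $\mu_N$ by spreading each atom uniformly over the interval of length $\theta$ to its left.
\end{proof}

\subsection{An exact formula}

Write $(a)_k=\Gamma(a+k)/\Gamma(a)$ for $k\in\Z$, and
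\[
e_\gamma(z)=\frac1{\Gamma(-z)\Gamma(z+\gamma+1)}.
\]
Cauchy's beta integral says that $T_\gamma1=e_\gamma$. Also $T_\gamma(x\ph)(z)=-T_\gamma\ph(z-1)$. Hence
\begin{equation}\label{monomial}
T_\gamma(x^k)(z)=(-1)^ke_\gamma(z-k)=e_\gamma(z)\frac{(-z-\gamma)_k}{(-z)_k}.
\end{equation}
The map $T_\gamma$ is injective on continuous functions, by uniqueness of Fourier transforms.

The zeros of $e_\gamma$ are $r_j^0=j$ for $j\ge0$ and $r_j^0=j-\gamma$ for $j<0$. We have $|r_j-r_j^0|=\gamma\tau_j$. So for $\rho\in\Ml(\Z)$ the product
\[
E_{\gamma,\rho}(z)=e_\gamma(z)\prod_{j\in\Z}\frac{z-r_j}{z-r_j^0}
\]
converges to an entire function whose zeros are the $r_j$, all simple. For nonreal $z$ it is jointly continuous in $(\gamma,\rho)$, because the tail of the product is $1+O(t_R(\rho))$.

\begin{proposition}\label{exact}
For $\la\in\mathbb S(N)$ and $\gamma=N\theta$, the one-variable function $\Phi_\la(x)$ satisfies $T_\gamma\Phi_\la=E_{\gamma,\rho_\la}$.
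\end{proposition}

\begin{proof}
We degenerate an identity for Macdonald polynomials, as in \cite{Cu}. Adding $1$ to all parts of $\la$ replaces $r_j$ by $r_{j-1}+1$. Since $e_\gamma(z-1)/e_\gamma(z)=-(z+\gamma)/z$, this changes each side $f(z)$ of the claim into $-f(z-1)$. So we may assume $\la_N\ge0$.

Let $u_\la$ denote evaluation at $x_i=q^{\la_i}t^{N-i}$, and write
\[
P_\la(xt^{N-1},t^{N-2},\dots,1;q,t)/u_0(P_\la)=\sum_kp_k(q,t)x^k .
\]
The functions $g_r$ defined by $\sum_r g_ry^r=\prod_i(tx_iy;q)_\infty/(x_iy;q)_\infty$ are proportional to $P_{(r)}$. The symmetry \cite[VI, (6.6)]{Ma} thus gives $u_\la(g_r)=u_0(g_r)\sum_kp_k(q,t)q^{rk}$. Multiply by $y^r$, sum over $r$, and divide by $\sum_r u_0(g_r)y^r=(t^Ny;q)_\infty/(y;q)_\infty$:
\[
\sum_kp_k(q,t)\frac{(y;q)_k}{(t^Ny;q)_k}=\prod_{i=1}^N\frac{(yt^{N-i};q)_{\la_i}}{(yt^{N-i+1};q)_{\la_i}} .
\]
Set $t=q^\theta$ and $y=q^s$, and let $q\to1$. With $\Phi_\la(x)=\sum p_kx^k$, we get
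\[
\sum_kp_k\frac{(s)_k}{(s+\gamma)_k}
=\prod_{j\ge0}\ \prod_{i:\,\la_i>j}\frac{s+j+\theta(N-i)}{s+j+\theta(N-i+1)}
=\prod_{j\ge0}\frac{s+\gamma+r_j}{s+\gamma+j},
\]
since the inner product telescopes. Put $s=-z-\gamma$ and use \eqref{monomial}.
\end{proof}

\section{Statement of the main theorem}

\begin{theorem}[The main theorem]\label{main}
For arbitrary probability measures $\PP_N$ on $\mathbb S(N)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\mu_N$ converges in $\Ml$, in probability, to a nonrandom measure $\mu$.
\item[(b)] For some $\ph$ continuous at $1$, we have $G_N(x)\to\ph(x)$ and $G_N(x,\bar x)\to|\ph(x)|^2$ for all $x\in\T$.
\item[(c)] For some $\ph$ and every $k$, we have $G_N(x_1,\dots,x_k)\to\prod_i\ph(x_i)$ uniformly on $\T^k$.
\end{enumerate}
In this case $\mu=\cry_\gamma\rho$ for the unique $\rho\in\Ml(\Z)$ with $T_\gamma\ph=E_{\gamma,\rho}$. In particular, $\mu$ has density $\gamma^{-1}$ on the set \eqref{support}, where the $r_j$ are the zeros of $T_\gamma\ph$.

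The measures $\mu$ that occur are exactly the elements of $\Cr$. The functions $\ph$ that occur are exactly the continuous functions with $\ph(1)=1$ for which $T_\gamma\ph$ has separated zeros.
\end{theorem}

One variable would not suffice. The even mixture of $(0^N)$ and $(1^N)$ has $G_N(x)=(1+x)/2$, and so does the deterministic signature $(1^{N/2},0^{N/2})$.

\begin{theorem}\label{random}
The measures $\mu_N$ converge in law in $\Ml$ if and only if $G_N(x_1,\dots,x_k)$ converges pointwise on $\T^k$ for every $k$, and the limit for $k=1$ is continuous at $1$. The random limit $\mu$ then lies in $\Cr$, and $G_N(x_1,\dots,x_k)\to\E\prod_i\ph_\mu(x_i)$ uniformly.
\end{theorem}

Let $m_n(\cdot)$ denote the $n$-th moment. If $\PP_N$ has all moments, then $G_N$ is smooth on the torus, so its derivatives $\partial_i=\partial/\partial x_i$ at $(1,\dots,1)$ are defined.

\begin{theorem}\label{moments}
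Suppose that each $\PP_N$ is a probability measure with finite moments of all orders. The following are equivalent, with all derivatives taken at $(1,\dots,1)$.
\begin{enumerate}
\item[(a)] There are numbers $m_n$ such that $\E\prod_{i=1}^sm_{n_i}(\mu_N)\to\prod_{i=1}^sm_{n_i}$ for all $s$ and $n_1,\dots,n_s$.
\item[(b)] For every $n\ge1$, the sequence $\partial_1^n\ln G_N/(n-1)!$ has a finite limit $\kappa_n$, and $\partial_1^n\partial_2^n\ln G_N\to0$.
\end{enumerate}
In this case all mixed derivatives of $\ln G_N$ tend to $0$, and $(m_n)$ is the image of $(\kappa_n)$ under the moment--cumulant map $\mathcal J_\gamma^{\kappa\mapsto m}$ of \cite{CD1}.
\end{theorem}

\section{Proof of the LLN}

\subsection{Three auxiliary theorems}

For a probability measure $p$ on $\Z$, write $\hat p(x)=\sum_kp_kx^k$. For such measures, weak convergence is the same as convergence in $\ell^1$, and it implies uniform convergence of $\hat p$ on $\T$.

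\begin{theorem}\label{corr}
For $\gamma>0$ and $\rho\in\Ml(\Z)$ there is a unique probability measure $p=p_{\gamma,\rho}$ on $\Z$ with $T_\gamma\hat p=E_{\gamma,\rho}$. Moreover:
\begin{enumerate}
\item[(i)] $p_{\gamma,\rho}$ is jointly continuous in $(\gamma,\rho)$, and injective in $\rho$;
\item[(ii)] if $J\subset(0,\infty)$ is compact and $\mathcal K$ is a tight set of measures, then the set of all $\rho$ with $p_{\gamma,\rho}\in\mathcal K$ for some $\gamma\in J$ is relatively compact in $\Ml(\Z)$;
\item[(iii)] if $\rho$ is supported in an interval with integer endpoints, then so is $p_{\gamma,\rho}$, with the same interval.
\end{enumerate}
\end{theorem}

When $\gamma$ is fixed and $\mu=\cry_\gamma\rho$, we write $\ph_\rho=\ph_\mu=\hat p_{\gamma,\rho}$. By Proposition \ref{exact}, $\Phi_\la(x)=\hat p_{N\theta,\rho_\la}(x)$.

\begin{theorem}\label{factor}
Suppose that $\la(N)\in\mathbb S(N)$ and $\rho_{\la(N)}\to\rho$ in $\Ml(\Z)$, possibly along a subsequence. Then $\Phi_{\la(N)}(x_1,\dots,x_k)\to\prod_i\ph_\rho(x_i)$ uniformly on $\T^k$, for every $k$.
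\end{theorem}

\begin{theorem}\label{polya}
Let $\ph$ be continuous on $\T$ with $\ph(1)=1$. If $T_\gamma\ph$ has separated zeros, then $\ph=\ph_\rho$ for some $\rho\in\Ml(\Z)$.
\end{theorem}

\subsection{Proof of Theorems \ref{main} and \ref{random}}

We assume the three auxiliary theorems for now. By Lemma \ref{crystal}, $\mu_N$ converges in law if and only if $\rho_N$ does, and the limits are related by $\cry_\gamma$. We make two observations.

First, suppose that $\rho_N$ converges in law to a random $\rho$, possibly along a subsequence. Skorokhod's representation theorem, Theorem \ref{factor} and bounded convergence give
\begin{equation}\label{star}
G_N(x_1,\dots,x_k)\to\E\prod_i\ph_\rho(x_i)\quad\text{uniformly on }\T^k .
\end{equation}

Second, suppose that $G_N(x)$ converges pointwise to a function continuous at $1$. By L\'evy's continuity theorem, the measures $\E\,p_{N\theta,\rho_N}$ are tight. By Markov's inequality, for each $\varepsilon>0$ there is then a tight set $\mathcal K$ that contains $p_{N\theta,\rho_N}$ with probability at least $1-\varepsilon$, for all $N$. By Theorem \ref{corr}(ii), the laws of $\rho_N$ are tight in $\Ml(\Z)$.

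Now (a) implies (c) by \eqref{star}, and (c) clearly implies (b). Assume (b), and let $\rho$ be a subsequential limit in law of $\rho_N$. By \eqref{star},
\[
\E\,\ph_\rho(x)=\ph(x),\qquad\E\,|\ph_\rho(x)|^2=|\ph(x)|^2 .
\]
So $\ph$ is continuous, and $\ph_\rho(x)=\ph(x)$ almost surely for each $x$. Using a countable dense set of $x$, we get $\ph_\rho=\ph$ almost surely. By injectivity, $\rho$ is nonrandom and does not depend on the subsequence. This proves (a) and identifies $\mu$.

Every $\rho\in\Ml(\Z)$ is a limit of measures $\rho_{\la(N)}$, so every element of $\Cr$ occurs. The function $T_\gamma\ph_\rho=E_{\gamma,\rho}$ has separated zeros, and Theorem \ref{polya} gives the converse. This proves Theorem \ref{main}.

In Theorem \ref{random}, necessity is \eqref{star}. For sufficiency, the laws of $\rho_N$ are tight, and \eqref{star} fixes the numbers $\E\prod_i\ph_\rho(x_i)$ for any subsequential limit $\rho$. Since $\overline{\ph_\rho(x)}=\ph_\rho(\bar x)$, these are all the mixed moments of the bounded random variables $\ph_\rho(x)$. They determine the law of $\ph_\rho$, and hence that of $\rho$. \qed

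\subsection{Compactness: Proof of Theorem \ref{corr}}

Put $A=(\gamma+1)/2$. For real $y$ and continuous $\ph$, definition \eqref{T} gives
\begin{equation}\label{W}
W(y):=\frac{T_\gamma\ph(iy-A)}{e_\gamma(iy-A)}=\int_{-\pi}^\pi\ph(-e^{it})K_{\gamma,y}(t)\,dt,
\end{equation}
where $K_{\gamma,y}$ is the probability density proportional to $(\cos\frac t2)^{\gamma-1}e^{ty}$. As $y\to\pm\infty$ it concentrates at $t=\pm\pi$, where $-e^{it}=1$. This holds uniformly for $\gamma$ in compact sets.

We also center the zeros. Put $b_j=r_j+A$ and $A_j=|j+\frac12|+\frac\gamma2$. Then $r_j^0+A=\pm A_j$ and $b_j=\pm(A_j-\gamma\tau_j)$, with the plus sign for $j\ge0$. Therefore
\begin{equation}\label{gap}
A_j^2-b_j^2=\gamma\tau_j(2A_j-\gamma\tau_j)\ge\gamma\tau_j|j| .
\end{equation}

\begin{lemma}\label{compact}
Let $J\subset(0,\infty)$ be compact. Consider a family of triples $(\gamma,\rho,p)$, where $\gamma\in J$, $\rho\in\Ml(\Z)$, and $p$ is a probability measure on $\Z$ with $T_\gamma\hat p=E_{\gamma,\rho}$. The measures $\rho$ form a relatively compact set if and only if the measures $p$ are tight.
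\end{lemma}

\begin{proof}
Take $\ph=\hat p$ in \eqref{W}. We show that each condition is equivalent to
\begin{equation}\label{unif}
W(y)\to1\quad\text{as }y\to+\infty,\text{ uniformly over the family.}
\end{equation}

We have $W(y)=\prod_j(iy-b_j)/(iy\mp A_j)$. By \eqref{gap}, each factor lies in the closed unit disc. Its distance from $1$ is at most $\gamma\tau_j/\max(y,|j|/2)$. Hence, for integers $R\ge1$,
\[
|W(y)-1|\le2\gamma\bigl(R/y+t_R(\rho)\bigr).
\]
In the other direction, \eqref{gap} gives, for $y\ge1$,
\[
|W(y)|^2\le\exp\Bigl(-\sum_{|j|\ge y}\frac{\gamma\tau_j|j|}{y^2+A_j^2}\Bigr)\le\exp\bigl(-c\,t_y(\rho)\bigr),
\]
where $c>0$ depends only on $J$. So \eqref{unif} is equivalent to relative compactness of the $\rho$.

If the $p$ are tight, then the $\hat p$ are equicontinuous at $1$, and \eqref{W} gives \eqref{unif}. Conversely, assume \eqref{unif}, and fix $y$ with $|W(y)|\ge1-\varepsilon$ over the whole family. The set $\{K_{\gamma,y}:\gamma\in J\}$ is compact in $L^1$. By the Riemann--Lebesgue lemma, there is $R$ such that $|\int e^{ikt}K_{\gamma,y}(t)\,dt|\le\frac12$ for all $|k|\ge R$ and $\gamma\in J$. Then $1-\varepsilon\le1-\frac12p(\{|k|\ge R\})$, so the $p$ are tight.
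\end{proof}

\begin{proof}[Proof of Theorem \ref{corr}]
Uniqueness follows from the injectivity of $T_\gamma$. Suppose that $(\gamma_n,\rho_n)\to(\gamma,\rho)$ and that $p_{\gamma_n,\rho_n}$ exists for each $n$. By Lemma \ref{compact}, these measures are tight. Each limit point $p$ satisfies $T_\gamma\hat p=E_{\gamma,\rho}$ off the real line, and hence everywhere. So $p_{\gamma,\rho}$ exists and is the limit of $p_{\gamma_n,\rho_n}$.

By Proposition \ref{exact} with $\theta=\gamma/N$, the measure $p_{\gamma,\rho}$ exists for all $\rho=\rho_\la$. These measures are dense, which proves existence in general, and continuity. The zeros of $E_{\gamma,\rho}$ determine $\cry_\gamma\rho$ by \eqref{support}, which proves injectivity. Part (ii) is Lemma \ref{compact}. For (iii), approximate $\rho$ by signatures with parts in the given interval.
\end{proof}

\subsection{Interlacing: Proof of Theorem \ref{factor}}

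We use induction on $k$. The case $k=1$ is Theorem \ref{corr}(i).

If $\nu\prec\la$, the numbers of parts of $\nu$ and of $\la$ that exceed $j$ differ by at most one. Moreover, $\tau_j(\rho_\nu)\le\frac N{N-1}\tau_j(\rho_\la)$ for all $j$. Hence $\rho_{\nu(N)}\to\rho$ in $\Ml(\Z)$ for \emph{every} choice of $\nu(N)\prec\la(N)$. Since $(N-1)\theta\to\gamma$, we may apply the induction hypothesis to the worst choice, and obtain
\[
\max_{\nu\prec\la(N)}\ \sup_{\T^{k-1}}\Bigl|\Phi_\nu(x_2,\dots,x_k)-\prod_{i\ge2}\ph_\rho(x_i)\Bigr|\to0 .
\]
Insert this in \eqref{branch} and use $\sum_\nu\Lambda_\la(\nu)x_1^{|\la|-|\nu|}=\Phi_\la(x_1)\to\ph_\rho(x_1)$. \qed

\subsection{Counting zeros: Proof of Theorem \ref{polya}}

Put $f(w)=T_\gamma\ph(w-A)$ and $e(w)=e_\gamma(w-A)$. Both are of exponential type. By \eqref{W}, $f(iy)/e(iy)\to1$ as $y\to\pm\infty$. Also $e(iy)=|\Gamma(A+iy)|^{-2}\asymp|y|^{-\gamma}e^{\pi|y|}$ as $|y|\to\infty$.

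Since the zeros $a$ of $f$ are real, Hadamard's theorem gives
\begin{equation}\label{had}
|f(iy)|^2=Ce^{by}\prod_a\frac{y^2+a^2}{1+a^2}
\end{equation}
for some real $b$. Comparing $y$ with $-y$ shows that $b=0$.

Let $a_0<a_1<\cdots$ be the nonnegative zeros. The sequence $a_j-j$ is nondecreasing. Let $\alpha\in[0,\infty]$ be its limit, with $\alpha=\infty$ if there are finitely many such zeros. Define $\alpha'$ in the same way from the absolute values of the negative zeros. For real $x$, as $y\to\infty$,
\[
\prod_{j\ge0}\frac{y^2+(j+x)^2}{1+(j+x)^2}=\frac{|\Gamma(x+i)|^2}{|\Gamma(x+iy)|^2}\asymp y^{1-2x}e^{\pi y}.
\]
For $y\ge1$, each factor in \eqref{had} is a nonincreasing function of $|a|$. Moving finitely many zeros changes the product by a bounded factor. So
\[
|f(iy)|^2=O(y^{2-2x-2x'}e^{2\pi y})\qquad\text{whenever }x<\alpha,\ x'<\alpha' .
\]
As $|f(iy)|^2\asymp y^{-2\gamma}e^{2\pi y}$, we get $\alpha+\alpha'\le\gamma+1$. In particular, both limits are finite. The inequality $a_j\le j+\alpha$ and its analogue for negative zeros then give $|f(iy)|^2\ge c\,y^{2-2\alpha-2\alpha'}e^{2\pi y}$. Thus $\alpha+\alpha'=\gamma+1$.

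Label all the zeros increasingly by $\Z$. Then $a_j-j$ increases from $1-\alpha'=\alpha-\gamma$ to $\alpha$. After shifting the labels, we can write $a_j=r_j+A+\delta$, where $0\le\delta<1$ and $(r_j)$ is the sequence attached to some probability measure $\rho$ on $\Z$.

The function $g(w)=f(w+\delta)$ has the zeros $b_j$. The shift inserts a factor $e^{-i\delta t}$ in \eqref{W}, so
\begin{equation}\label{phase}
g(iy)/e(iy)\to e^{\mp i\pi\delta}\qquad(y\to\pm\infty).
\end{equation}
The argument for \eqref{had}, applied to $g$ and to $e$, gives
\[
\Bigl|\frac{g(iy)}{e(iy)}\Bigr|^2=C\prod_j\frac{(y^2+b_j^2)(1+A_j^2)}{(y^2+A_j^2)(1+b_j^2)} .
\]
As $y$ goes from $1$ to $\infty$, the $j$-th factor increases from $1$ to $(1+A_j^2)/(1+b_j^2)$. The product stays bounded, so $\sum_j(A_j^2-b_j^2)/(1+b_j^2)<\infty$ by monotone convergence. By \eqref{gap}, $t_1(\rho)<\infty$, that is, $\rho\in\Ml(\Z)$.

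Now $g(w)$ and $T_\gamma\ph_\rho(w-A)$ are of exponential type and have the same zeros, so their ratio is $Ce^{cw}$. By \eqref{W} and \eqref{phase}, this ratio tends to $e^{\mp i\pi\delta}$ as $w\to\pm i\infty$. Hence $c=0$ and $C=e^{i\pi\delta}=e^{-i\pi\delta}$, which forces $\delta=0$ and $C=1$. Thus $T_\gamma\ph=T_\gamma\ph_\rho$, and $\ph=\ph_\rho$. \qed

\subsection{Moments: Proof of Theorem \ref{moments}}

\begin{lemma}\label{poly}
Let $\rho$ be finitely supported, $\mu=\cry_\gamma\rho$ and $p=p_{\gamma,\rho}$. Give $m_i$ degree $i$. Then $m_n(\mu)$ is a universal polynomial of degree at most $n$ in $m_1(p),\dots,m_n(p)$, with coefficients continuous in $\gamma$. The same holds with $\mu$ and $p$ exchanged. In terms of $\kappa_n=(\ln\hat p)^{(n)}(1)/(n-1)!$, these relations are those of $\mathcal J_\gamma^{\kappa\mapsto m}$. For even $n$,
\begin{equation}\label{compare}
C_n^{-1}(1+m_n(p))\le1+m_n(\mu)\le C_n(1+m_n(p)),
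\end{equation}
with $C_n$ locally bounded in $\gamma$.
\end{lemma}

\begin{proof}
Consider the rational function $H=E_{\gamma,\rho}/e_\gamma$. By \eqref{monomial} and Gauss's summation formula, and by \eqref{support}, its expansion at infinity satisfies
\[
H(z)=\sum_{n\ge0}\frac{(-1)^n(\gamma)_n\,\hat p^{(n)}(1)}{n!\,(-z)_n},\qquad
\frac{z+\gamma}z\,\frac{H(z-1)}{H(z)}=\exp\Bigl(\gamma\sum_{n\ge0}\frac{m_n(\mu)}{z^{n+1}}\Bigr).
\]
(These are a form of the functional equation of \cite{CD2}.) Write $\ln H=\sum_n\ell_nz^{-n}$. By the first identity, $\ell_n$ equals $(\gamma)_nm_n(p)/n!$ plus a polynomial of degree at most $n$ in lower moments. By the second, $\gamma m_n(\mu)$ equals $n\ell_n$ plus an affine function of $\ell_1,\dots,\ell_{n-1}$. This triangular system gives the polynomials, and Lyapunov's inequality gives \eqref{compare}.

Apply \cite[Theorem 3.6]{CD1} to bounded deterministic signatures with $\rho_{\la(N)}\to\rho$. It shows that our relations agree with $\mathcal J_\gamma^{\kappa\mapsto m}$ for each finitely supported $\rho$. The map $\rho\mapsto p$ is a continuous injection of the simplex of measures on $\{0,\dots,n\}$ into itself, so its image has interior points. Hence the polynomials coincide.
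\end{proof}

\begin{proof}[Proof of Theorem \ref{moments}]
Let $\bar p_N=\E\,p_{N\theta,\rho_N}$, whose generating function is $G_N(x)$. Let $Y_a$ be the $a$-th derivative of $\Phi_\la(x)$ at $1$. The $n$-th moments of $\mu_N$ and of $\cry_{N\theta}\rho_N$ differ by $O(\theta(1+m_{2n}(\mu_N)))$. By \eqref{compare}, the sequences $\E\,m_{2n}(\mu_N)$ are bounded for all $n$ if and only if the sequences $m_{2n}(\bar p_N)$ are.

Each of (a) and (b) implies one of these two properties, so we may assume both. By Jensen's inequality, $Y_a$ and $m_n(\mu_N)$ are then bounded in every $L^q$. By Lemma \ref{poly}, (a) holds if and only if every $Y_a$ converges in probability to a constant.

The laws of $\rho_N$ are tight. Along any convergent subsequence, $G_N(x_1,\dots,x_k)$ and $\E\prod_i\Phi_\la(x_i)$ both converge to the right side of \eqref{star}. Both are generating functions of random vectors whose coordinates have law $\bar p_N$, and the moments of $\bar p_N$ are bounded. Therefore
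\begin{equation}\label{derivs}
\partial_1^{a_1}\cdots\partial_k^{a_k}G_N(1,\dots,1)=\E\,[Y_{a_1}\cdots Y_{a_k}]+o(1).
\end{equation}

If (a) holds, \eqref{derivs} shows that the Taylor series of $G_N$ converges to a product of identical one-variable series. This gives (b) and the vanishing of all mixed derivatives of $\ln G_N$. Lemma \ref{poly} gives the formula for $m_n$.

If (b) holds, each $\E Y_a$ converges. Suppose inductively that $\Var Y_a\to0$ for $a<n$. Consider the Taylor coefficients of
\[
\frac{G_N(x_1,x_2)}{G_N(x_1)G_N(x_2)}-1
\]
of degree at most $n$ in each variable. By \eqref{derivs} and the Cauchy--Schwarz inequality, they all tend to zero, except possibly the one of bidegree $(n,n)$. That one equals $\Var Y_n/n!^2+o(1)$. Taking logarithms gives $\partial_1^n\partial_2^n\ln G_N=\Var Y_n+o(1)$. Hence $\Var Y_n\to0$, and (a) follows.
\end{proof}

\section{Applications}

\subsection{Application 1: Existence of the quantized $\gamma$-convolution}

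\begin{theorem}\label{conv}
For all $\mu,\mu'\in\Cr$ there is a unique $\mu\boxplus^{(\gamma)}\mu'\in\Cr$ whose function is $\ph_\mu\ph_{\mu'}$. The operation is commutative, associative and continuous. If $\mu$ and $\mu'$ have all moments, then so does $\mu\boxplus^{(\gamma)}\mu'$, and the quantized $\gamma$-cumulants add.
\end{theorem}

We use the following result; see also \cite[Theorem 3(1)]{La}.

\begin{theorem}[Suffridge \cite{Su}]\label{suff}
Let $0<h<2\pi/n$, and write
\[
\prod_{j=1}^n\bigl(1+e^{i(2j-n-1)h/2}u\bigr)=\sum_{m=0}^nC_mu^m .
\]
Let $\mathcal S_n(h)$ be the set of polynomials of degree $n$ whose zeros are simple, lie on $\T$, and are pairwise separated by an angle at least $h$. If $\sum C_ma_mu^m$ and $\sum C_mb_mu^m$ belong to $\mathcal S_n(h)$, then so does $\sum C_ma_mb_mu^m$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{conv}]
\emph{Step 1: a periodic version of $T_\gamma$.} Put
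\[
h=\frac{2\pi}{n+\gamma},\qquad[a]=\frac2h\sin\frac{ha}2,\qquad e^{(n)}(z)=\prod_{j=0}^{n-1}[j-z].
\]
For a polynomial $\ph=\sum_{k=0}^Mp_kx^k$ and $n>M$, define
\[
T^{(n)}\ph(z)=\sum_kp_k(-1)^ke^{(n)}(z-k).
\]
Let $u=-e^{ih(z-(n-1)/2)}$. Comparing factors gives $e^{(n)}(z)=c\,e^{-ihnz/2}\sum_m C_mu^m$ with a constant $c\ne0$. Consequently
\begin{equation}\label{mult}
T^{(n)}\ph(z)=c\,e^{-ihnz/2}\sum_{m=0}^nC_m\,\ph\bigl(-e^{ih(n/2-m)}\bigr)\,u^m .
\end{equation}
Call $\ph$ \emph{$n$-admissible} if the polynomial in $u$ in \eqref{mult} belongs to $\mathcal S_n(h)$. Equivalently, $T^{(n)}\ph$ has separated zeros, with $n$ of them in each period of length $n+\gamma$. By Theorem \ref{suff}, a product of two $n$-admissible polynomials is $n$-admissible.

Since $[n+a]=-[a-\gamma]$, we have
\begin{equation}\label{Sn}
T^{(n)}\ph(z)=S_n(z)\prod_{j=M}^{n-1}[j-z],\qquad
S_n(z)=\sum_kp_k\prod_{j=0}^{k-1}[j-z-\gamma]\prod_{j=k}^{M-1}[j-z].
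\end{equation}
As $n\to\infty$, $S_n$ converges locally uniformly to the polynomial
\[
S(z)=\sum_kp_k(-z-\gamma)_k(k-z)_{M-k}=(-z)_M\,T_\gamma\ph(z)/e_\gamma(z).
\]

\emph{Step 2: admissibility.} Let $\rho$ have support exactly $\{0,\dots,M\}$, with $M\ge1$, and take $\ph=\ph_\rho$. By Theorem \ref{corr}(iii), this is a polynomial of degree at most $M$, and $S(z)=\prod_{j=0}^{M-1}(r_j-z)$. Its zeros lie in $(-\gamma,M-1)$ and are more than $1$ apart.

The function $S_n$ is real on $\R$. So for large $n$ it has $M$ real zeros with the same two properties. Together with $M,\dots,n-1$, these are $n$ zeros of $T^{(n)}\ph$ whose mutual distances modulo $n+\gamma$ are at least $1$. Hence $\ph_\rho$ is $n$-admissible for all large $n$.

\emph{Step 3: products.} Let $\ph=\ph_\rho\ph_{\rho'}$ for two measures as in Step 2, and let $M$ now be the sum of their two bounds. Then $\ph$ is $n$-admissible for large $n$. By \eqref{Sn} and periodicity, $T^{(n)}\ph$ has zeros at $M,\dots,n-1$ and at $M-n-\gamma,\dots,-1-\gamma$ that do not come from $S_n$. So in any fixed disc, for large $n$, the zeros of $S_n$ are real and simple, lie in $[-\gamma,M-1]$, and are at least $1$ apart.

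The polynomial $S$ has degree $M$ and leading coefficient $(-1)^M$. By Hurwitz's theorem, $S(z)=\prod_{j=0}^{M-1}(s_j-z)$ with
\[
-\gamma\le s_0\le s_1-1\le\dots\le s_{M-1}-(M-1)\le0 .
\]
Thus the $s_j$ are the numbers $r_j$ of some probability measure $\rho''$ on $\{0,\dots,M\}$. This gives $T_\gamma\ph=E_{\gamma,\rho''}$, that is, $\ph=\ph_{\rho''}$.

\emph{Step 4: closure.} Translating a finitely supported $\rho$ by $1$ multiplies $\ph_\rho$ by $x$, as in the proof of Proposition \ref{exact}. So Step 3 applies to all measures whose support is a finite block of at least two consecutive integers. These are dense in $\Ml(\Z)$. By Theorem \ref{corr}(i) and (ii), $\rho\mapsto p_{\gamma,\rho}$ is a homeomorphism onto a closed set of measures. That set is therefore closed under ordinary convolution. This gives existence, uniqueness, continuity and the algebraic properties.

If $\rho$ and $\rho'$ have all moments, choose the approximating measures so that all their moments converge. By \eqref{compare}, the corresponding measures $p$, their ordinary convolutions, and the crystals of these convolutions have bounded moments of every order. So the relations of Lemma \ref{poly} pass to the limit. Since $\ln\ph$ is additive, the cumulants add.
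\end{proof}

\begin{corollary}
In \cite[Theorem 5.2]{CD1}, the limiting moments of the Jack Littlewood--Richardson convolution of two systems with parts in $[0,L]$ are those of a probability measure on $[-\gamma,2L]$. This holds independently of Stanley's conjecture.
\end{corollary}

\begin{proof}
The two limits belong to $\Cr$ by Lemma \ref{crystal}, and their functions are polynomials of degree at most $L$. Apply Theorem \ref{conv}. By \eqref{monomial}, the measure obtained has $r_j=r_j^0$ for $j<0$ and for $j\ge2L$, so it is supported in $[-\gamma,2L]$.
\end{proof}

This does not prove Stanley's conjecture, since it says nothing about signs at finite $N$.

\subsection{Application 2: Nonintersecting random walks}

Let $\sigma_N$ be stable Jack-positive specializations in the sense of \cite[Section 5.2]{CD1}. One step of the associated Markov chain on partitions multiplies $G_N(x_1,\dots,x_k)$ by $\prod_ig_N(x_i)$, where
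\[
g_N(x)=\exp\Bigl(\theta\sum_{m\ge1}\frac{p_m(\sigma_N)}m(x^m-1)\Bigr)
\]
and $p_m$ is the power sum. This is the skew Cauchy identity. It holds on the torus for any initial law, because all coefficients are nonnegative. Any number of steps is a single step for a union of specializations.

\begin{corollary}\label{walks}
Suppose that the initial empirical measures converge in $\Ml$, in probability, to a nonrandom $\mu^{(0)}$. The empirical measures after the step converge in the same sense if and only if $g_N$ converges on $\T$ to a function $\psi$ continuous at $1$. In that case $\psi=\ph_\mu$ for some $\mu\in\Cr$, and the limit is $\mu^{(0)}\boxplus^{(\gamma)}\mu$.
\end{corollary}

\begin{proof}
For sufficiency, apply Theorem \ref{main} to the chain started from the empty partition, and then to the given chain. For necessity, Theorem \ref{main}(c) shows that $g_N$ converges uniformly on an arc around $1$ on which $\ph_{\mu^{(0)}}\ne0$. The $g_N$ are generating functions of probability measures on $\Z_{\ge0}$, and these measures are therefore tight. Any two limit points of $g_N$ are holomorphic in the disc, continuous on its closure, and equal on an arc. So they coincide.
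\end{proof}

\begin{example}
Fix $0<a<1$. Let $\sigma_N$ evaluate the variables at $v_i/(1+v_i)$, $i\ge1$, where $v_i=(i\theta)^{-1/a}$. Then
\[
-\ln g_N(x)=\theta\sum_i\ln\bigl(1+v_i(1-x)\bigr)\to\int_0^\infty\ln\bigl(1+s^{-1/a}(1-x)\bigr)\,ds=\frac{\pi(1-x)^a}{\sin\pi a}.
\]
So the LLN holds, and $\psi$ is the generating function of a discrete stable law. The criterion of \cite{CD1} does not apply, because $g_N'(1)=\theta^{1-1/a}\zeta(1/a)\to\infty$.
\end{example}

\section{Comparison with previous results, and optimality}

For $\ph(x)=e^{\eta(x-1)}$, formula \eqref{monomial} and Kummer's transformation give
\[
T_\gamma\ph(z)=e_\gamma(z)\,{}_1F_1(\gamma;-z;-\eta).
\]
Theorem \ref{main} then recovers the density found in \cite{CD2} for pure Plancherel measures. We finish by testing two natural strengthenings of our results. Both fail.

\subsection{The weak topology}

\begin{proposition}\label{sharp}
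There are probability measures $\PP_N$ and $\PP_N'$ with $\sup_{\T^N}|G_N-G_N'|\to0$ such that $\mu_N$ converges weakly to the uniform law on $[-\gamma,0]$, while $\mu_N'$ escapes to infinity.
\end{proposition}

Hence no condition on $G_N$ that is insensitive to uniformly small errors on $\T^N$ can characterize the LLN in the weak topology.

\begin{proof}
Let $c=1-e^{-N^2}$. By the Cauchy identity, there is a law $\PP_N$ on the partitions $(L,0,\dots,0)$ with
\[
G_N(x_1,\dots,x_N)=\prod_{i=1}^N\Bigl(\frac{1-c}{1-cx_i}\Bigr)^\theta .
\]
Obtain $\PP_N'$ by adding $N$ to every part, so that $G_N'=(x_1\cdots x_N)^NG_N$. The claims about $\mu_N$ and $\mu_N'$ are clear.

Let $\eta=\max_i|x_i-1|$. If $\eta\le N^{-3}$, then $|G_N-G_N'|\le N^2\eta\le1/N$. Otherwise, since $|1-cx|\ge|1-x|/2$ on $\T$, we have $|G_N-G_N'|\le2(2N^3e^{-N^2})^\theta\to0$.
\end{proof}

\subsection{Measures of bounded density}

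Every crystal has density at most $\gamma^{-1}$. In view of \cite{BG}, one might expect Theorem \ref{conv} to hold for all measures with this bound.

\begin{proposition}\label{counter}
For every $\gamma>0$ there is a compactly supported probability measure $\mu$ of density at most $\gamma^{-1}$ such that no probability measure of density at most $\gamma^{-1}$ has quantized $\gamma$-cumulants $2\kappa_n[\mu]$. For small $\gamma$, one can choose $\mu$ so that no probability measure at all has these cumulants.
\end{proposition}

\begin{proof}
By \cite[Section 4.4]{CD1}, the map $\mathcal J_\gamma^{\kappa\mapsto m}$ is given by
\begin{equation}\label{X}
\exp\Bigl(\gamma\sum_{n\ge0}m_nw^{n+1}\Bigr)=1+\gamma wX(w),
\end{equation}
where $X=\sum X_nw^n$ counts weighted Łukasiewicz paths by length. An up step $U_j$ of size $j$ has weight $u_j=\kappa_j+\kappa_{j+1}$. A horizontal step at height $i$ has weight $\kappa_1+i$. A down step $D$ from height $j$ has weight $g_j=\gamma+j$.

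Suppose that a measure with all moments has density at most $\gamma^{-1}$, and let $\mathcal G$ be its Cauchy transform. Then $-\pi<\operatorname{Im}\gamma\mathcal G<0$ on the upper half-plane. So $(e^{\gamma\mathcal G}-1)/\gamma$ is the Cauchy transform of a probability measure, whose moments are the $X_n$ \cite[Ch.~3]{Ak}. In particular, $X_6\ge0$.

Let $\varepsilon>0$, and let $a_-<a_+$ be the roots of $z^2+\gamma z-\varepsilon^2$. Let $\mu$ have density $\gamma^{-1}$ on $[a_-,-\varepsilon]\cup[a_+,\varepsilon]$. For this measure, $X=1/(1-\varepsilon^2w^2)$.

In general $X=1/(1-\sum B_nw^n)$, where $B_n$ counts the paths that touch the axis only at their endpoints. So for $\mu$ we have $B_2=\varepsilon^2$, and all other $B_n$ vanish. The cases $n\le4$ give
\[
\kappa_1=0,\qquad u_1=\frac{\varepsilon^2}{g_1},\qquad u_2=-\frac{\varepsilon^2}{g_1g_2},\qquad u_3=\frac{2\varepsilon^2}{g_1g_2g_3}+O(\varepsilon^4).
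\]
All error terms are uniform for bounded $\gamma$.

Let $V_n$ be the part of $B_n$ coming from paths with exactly two up steps. For $n\le6$, the paths are obtained by inserting horizontal steps in the following words:
\begin{gather*}
U_1U_1D^2;\qquad U_1U_2D^3,\ U_2U_1D^3,\ U_2DU_1D^2;\\
U_1U_3D^4,\ U_3U_1D^4,\ U_3DU_1D^3,\ U_3D^2U_1D^2;\qquad U_2U_2D^4,\ U_2DU_2D^3 .
\end{gather*}
Summing their weights gives $V_4=u_1^2g_1g_2$ and
\begin{align*}
V_5&=g_1g_2\bigl(4u_1^2+u_1u_2(2g_3+g_2)\bigr)=\gamma\varepsilon^4/g_1,\\
V_6&=g_1g_2\bigl(11u_1^2+u_1u_2(15g_3+6g_2)+u_1u_3g_3(2g_4+g_3+g_2)+u_2^2g_3(g_4+g_2)\bigr)\\
&=-\gamma\varepsilon^4/(g_1g_2)+O(\varepsilon^6).
\end{align*}
Doubling the cumulants replaces $B_n$ by $2B_n+2V_n$ for $n\le5$, and $B_6$ by $2V_6+O(\varepsilon^6)$. The new series therefore has
\[
X_6=-\frac{2\gamma\varepsilon^4}{(\gamma+1)(\gamma+2)}+O(\varepsilon^6),
\]
which is negative for small $\varepsilon$. This proves the first claim.

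For the second, take $\varepsilon=\gamma\to0$. The new series then has $X_n=O(\gamma^n)$ for $n\le5$. By \eqref{X}, the new sixth moment is $X_6+O(\gamma^6)=-\gamma^5+O(\gamma^6)$, which is negative.
\end{proof}

\end{document}
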